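# Predictive Boundary Control of Quasilinear Hyperbolic Systems: Robust Exponential Convergence Without Small Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sampled-time predictive controller of Strecker, Aamo and Cantoni drives a quasilinear hyperbolic system exponentially to the origin despite small model, measurement and actuation errors. The existing certificate requires weak in-domain coupling and gives convergence only to a ball. Here, continuously differentiable coupling may have any size. For errors of size $\epsilon$ the decay rate is of order $\log(1/\epsilon)$, and this order is optimal. A second controller allows any number of inputs and also tolerates uncertain speeds, a small input delay, disturbances and non-differentiable noise, even with sensing at the actuated boundary only. Initial states may have arbitrary amplitude if their time derivative is small.

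## I. Introduction

The systems studied in this paper are

$$w_t=\Lambda(x,w)\,w_x+F(x,w),\qquad x\in[0,1],\ t\ge0, \tag{1}$$

$$u(0,t)=g(v(0,t)), \tag{2}$$

$$v(1,t)=U(t),\qquad w(\cdot,0)=w_0, \tag{3}$$

with state $w=(u,v)\in\mathbb R^n\times\mathbb R^m$, control input $U$, and

$$\Lambda=\operatorname{diag}(-\lambda^u_1,\dots,-\lambda^u_n,\lambda^v_1,\dots,\lambda^v_m),\qquad \lambda^u_i,\lambda^v_i>0 .$$

Such equations describe channels, pipelines and road traffic [2]. We want to steer the state to the origin from sampled measurements when (1)–(3) only approximates the plant. The controller must also keep the gradient bounded, since otherwise the solution ceases to exist.

### A. Background

Local exact controllability is proved in [3] by exchanging the roles of $x$ and $t$. Slow transitions of large amplitude appear in [4]. For small initial data, backstepping gives exponential stability [5], [6], and finite-time feedback is known when $F=0$ [7]. The global results in [8] concern scalar conservation laws coupled only through the boundary. Robust designs exist for linear [9], [10] and semilinear [11] systems, in which gradients cannot blow up.

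The closest work is [1], which treats $n=m=1$ and initial states of arbitrary amplitude with small time derivative. Its controller reaches the origin in finite time if the model is exact [1, Thm. 7]. Its robustness result [1, Thm. 9] has two limitations. First, its hypotheses force $|\partial_u(F^v/\lambda^v)|\le 1/(4\mathrm e)$, where $F^v$ is the source term of the $v$-equation. Second, it gives convergence to a ball, and the admissible error tends to zero with the radius. It thus certifies convergence to the origin for no positive error level. Noise, disturbances, delays and multiple inputs are left open in [1]. The sequel [12] adds boundary dynamics and an observer for an exact model.

### B. Contributions

Our main result, Theorem 7, removes both limitations without changing the controller. Theorem 12 shows that the order of its decay rate cannot be improved by any sampled-time controller. Theorems 10 and 11 treat noise, disturbances, delays and multiple inputs with a modified controller, by state and by output feedback.

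The key is Lemma 8, which bounds $w_t$ by the rate of the boundary input and the *oscillation* of $w$ in time. Estimates in the supremum norm then suffice to exclude gradient blow-up. The lemma adapts the integration by parts across characteristics that underlies smoothing results such as [13]. Fast decay of perturbed finite-time stable *linear* systems is shown in [14]. Repeated open-loop steering is a known route to robustness for ODEs [15], [16]. Our observer combines the observability argument of [17] with moving-horizon estimation [18].

### C. Outline

Section II collects preliminaries and Section III recalls the controller of [1]. Section IV proves the main result. Section V presents the modified controller, Section VI gives two examples, and Section VII concludes. Some technical proofs are in the appendix.

## II. Preliminaries

### A. System assumptions and notation

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the supremum norm in $x$, and $w(t)=w(\cdot,t)$. Superscripts $u,v$ select blocks of components. Solutions are Lipschitz and satisfy the PDE almost everywhere. A *nominal solution* $z$ solves (1)–(2), and its input is $z^v(1,\cdot)$. The Lipschitz constant of a signal $y$ on an interval $I$ is $\operatorname{Lip}(y;I)$, and

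$$G(w;I)=\sup_x\operatorname{Lip}(w(x,\cdot);I).$$

We omit $I$ when it is the whole interval of definition.

The nominal coefficients are locally Lipschitz, all speeds are at least $1/\tau$, and $|F(x,w)|\le l_F|w|$, $|g(v)|\le l_g|v|$. Fix an arbitrary amplitude $R>0$ and an arbitrary bound $T\ge2\tau+2$ on the sampling intervals. Put

$$\kappa=\max\{1,l_g\}\exp(l_F\tau),\qquad c=\kappa R+1 .$$

The actual plant is

$$\begin{aligned}w_t&=\bar\Lambda(x,w)w_x+\bar F(x,w)+d^F(x,t),\\ u(0,t)&=\bar g^u(v(0,t))+d^u(t),\\ v(1,t)&=\bar U(U(t-\vartheta))+\bar g^v(u(1,t))+d^v(t).\end{aligned}\tag{4}$$

Here $U(t)=U(0)$ for $t\le0$, the value $U(0)$ is known, and $w_0$ is Lipschitz and compatible with the boundary conditions. The matrix $\bar\Lambda$ has the same form as $\Lambda$, with speeds at least $1/\tau$. On the cube $|w|\le c$, the functions $\Lambda,F,g,\bar\Lambda,\bar F,\bar g^u$ have values and Lipschitz constants bounded by some $l\ge1$. The map $\bar U$ is $l$-Lipschitz. For some $\epsilon\in[0,\frac12]$,

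$$\begin{gathered}|\bar\Lambda-\Lambda|\le\epsilon(1+|w|),\qquad|\bar F-F|\le\epsilon|w|,\qquad|\bar g^u-g|\le\epsilon|v|,\\ |\bar U(U)-U|\le\epsilon|U|,\qquad \bar g^v(0)=0,\qquad\operatorname{Lip}(\bar g^v)\le\epsilon,\qquad0\le\vartheta\le\epsilon .\end{gathered}\tag{5}$$

The disturbances are Lipschitz, with values and time derivatives bounded by $d\in[0,1]$. The nominal system is the case $\epsilon=d=0$.

We compose all state-dependent coefficients with the projection onto the cube, so that these bounds hold globally. The closed-loop state will be shown to stay in the cube. With $A=\Lambda^{-1}$, $H=-\Lambda^{-1}F$, and $\bar A,\bar H$ defined likewise, the PDE in (4) reads

$$w_x=\bar A(x,w)w_t+\bar H(x,w)-\bar A(x,w)d^F. \tag{6}$$

**Assumption 1.** There are $L\ge1$, $\eta\in[0,1]$ and a matrix function $B$, with values and Lipschitz constant bounded by $L$, such that on the cube

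$$|\bar H^v(x,u',v)-\bar H^v(x,u,v)-B(x,u,v)(u'-u)|\le\eta|u'-u|+L|u'-u|^2. \tag{7}$$

The same holds for $H^v$, possibly with another $B$.

**Remark 2.** Only $\eta$ will have to be small, with a threshold independent of $L$. If $\partial_u\bar H^v$ is Lipschitz, take $B=\partial_u\bar H^v$ and $\eta=0$. If it is continuous, Lipschitz approximation gives (7) for every $\eta>0$, with $L$ depending on $\eta$ and the modulus of continuity. Hence $C^1$ coupling of any size is admitted. The choice $B=0$ admits weak coupling that is merely Lipschitz.

Throughout, $C$ denotes constants depending only on $n,m,\tau,l_F,l_g,l,R,T$. A quantity is *small* if it lies below a positive threshold with the same dependence. In particular, neither depends on $L$.

The time derivative associated with a Lipschitz profile $\varphi$ has size

$$S(\varphi)=\operatorname*{ess\,sup}_x|\Lambda(x,\varphi)\varphi'+F(x,\varphi)|,$$

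and $\bar S$ is defined in the same way from $\bar\Lambda,\bar F$. By weak-$*$ convergence of derivatives, both are lower semicontinuous under uniform convergence of equi-Lipschitz profiles. A solution on a nondegenerate interval $I$ therefore satisfies, for every $t\in I$,

$$\bar S(w(t))\le G(w;I)+d,\qquad\|w_x(t)\|\le C\big(\|w(t)\|+\bar S(w(t))\big). \tag{8}$$

### B. Characteristic lines

Let $a(x,t)$ be a Lipschitz diagonal matrix with its first $n$ entries in $[-\tau,-1/l]$ and the others in $[1/l,\tau]$. Its characteristics solve $dt/dx=-a_i$. Their flow is bi-Lipschitz, so a relation that holds almost everywhere can be integrated along almost every characteristic. The resulting bounds extend to all points by continuity.

**Lemma 3.** Let $e$ be Lipschitz with $|e_x-ae_t|\le\alpha|e|+r$ almost everywhere, where $\alpha\ge0$ is bounded and $r\ge0$ is constant.

(a) Let $\alpha=\alpha(t)$ and $0\le t-s\le T$. If $|e^u(0,\cdot)|\le l|e^v(0,\cdot)|+b$ and $|e^v(1,\cdot)|\le l|e^u(1,\cdot)|+b$ on $[s,t]$, then

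$$\|e(t)\|\le C\exp\Big(C\int_s^t\alpha\Big)\big(\|e(s)\|+b+(t-s)r\big).$$

(b) Let $\alpha=\alpha(x)$ and $t\ge s$. Then

$$|e(x,t)|\le\exp\Big(\int_0^x\alpha\Big)\Big(r+\sup_{t'\ge s,\ |t'-t|\le\tau x}|e(0,t')|+\sup_{\xi\le x}|e^u(\xi,s)|\Big).$$

The last term can be dropped if $t\ge s+\tau x$. In that form the estimate also holds with the two boundaries interchanged.

*Proof.* (a) On a time interval shorter than $1/l$, a backward characteristic is reflected at most once. Hence

$$\|e(t)\|\le C\Big(\|e(s)\|+b+\int_s^t(\alpha\|e\|+r)\Big).$$

Apply Gronwall's inequality on $\lceil2lT\rceil$ consecutive intervals.

(b) Let $E(\xi)$ be the supremum of $|e(\xi,t')|$ over $t'\ge s$, $|t'-t|\le\tau(x-\xi)$. Characteristics followed towards $\xi=0$ stay in this cone. Only those of $u$ can reach $t'=s$ first, and none does if $t\ge s+\tau x$. Integrate along them and apply Gronwall's inequality to $E$. ∎

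### C. Well-posedness

The following is a version of the semi-global existence results in [3] and [1, Thm. 3].

**Lemma 4.** Let $s'-s\le T$ and let $\varphi$ satisfy the boundary conditions in (4) at time $s$. If

$$\beta=\bar S(\varphi)+\operatorname{Lip}(U;[s-\vartheta,s'])+d$$

is small, then (4) has a unique solution on $[s,s']$ with $w(s)=\varphi$, and $G(w)\le C\beta$.

*Proof.* See Appendix A. ∎

### D. Determinate sets

For a nominal solution $p$ on $[s,s+\tau+1]$, define a curve $\Gamma$ and a set $\mathcal D$ by

$$\Gamma(1)=s,\qquad\Gamma'(x)=-\max_i\frac1{\lambda^v_i(x,p(x,\Gamma(x)))},\qquad\mathcal D=\{(x,t):s\le t\le\Gamma(x)\}. \tag{9}$$

Then $\Gamma(0)\le s+\tau$. For $m=1$, $\Gamma$ is the characteristic along which the input $U(s)$ travels. The next lemma is the construction of [3].

**Lemma 5.** Let $y$ be bounded and Lipschitz on $[s,\infty)$ and equal to $p^v(0,\cdot)$ on $[s,\Gamma(0)]$. If $G(p)+\operatorname{Lip}(y)$ is small, there is a unique nominal solution $z$ on $[s,\infty)$ with $z(s)=p(s)$ and $z^v(0,\cdot)=y$. It equals $p$ on $\mathcal D$, and

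$$G(z)\le C\big(G(p)+\operatorname{Lip}(y)\big),\qquad\|z(t)\|\le\kappa|y(t)|+CG(z).$$

*Proof.* See Appendix B. ∎

## III. Exact state feedback control

Fix a slope $\delta>0$. Let $\varphi$ satisfy (2), with $S(\varphi)+\delta$ small. Let the prediction $p$ be the nominal solution with $p(s)=\varphi$ and constant input, and put $y^*=p^v(0,\Gamma(0))$. Set $y=p^v(0,\cdot)$ up to time $\Gamma(0)$ and

$$y(t)=y^*\max\Big\{0,\,1-\frac{\delta(t-\Gamma(0))}{|y^*|}\Big\},\qquad t\ge\Gamma(0), \tag{10}$$

which is read as $0$ if $y^*=0$. We call the solution given by Lemma 5 the *plan* $\mathcal P(\varphi,s)$. Put

$$T_0=2\tau+c/\delta .$$

**Lemma 6.** Let $\varphi,\tilde\varphi$ be as above and $z=\mathcal P(\varphi,s)$.

(a) $G(z)\le C(S(\varphi)+\delta)$ and $\sup_t\|z(t)\|\le\kappa\|\varphi\|+C(S(\varphi)+\delta)$. If $\sup_t\|z(t)\|\le c$, then $z(t)=0$ for $t\ge s+T_0$.

(b) If $m=1$ and $t>s$, then $\mathcal P(z(t),t)=z$ on $[t,\infty)$.

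(c) If $m=1$, then $\sup_{t\ge s}\|z(t)-\mathcal P(\tilde\varphi,s)(t)\|\le C\|\varphi-\tilde\varphi\|$.

*Proof.* See Appendix C. ∎

For $m=1$, a sampling period $\theta\in(0,T]$ and $t_k=k\theta$, the controller of [1] is as follows.

> **Algorithm 1** ([1]). Given the state measurement $W_k$ at time $t_k$:
> 1. Compute $z_k=\mathcal P(W_k,t_k)$.
> 2. Apply $U=z_k^v(1,\cdot)$ on $[t_k,t_{k+1}]$.

In [1], only the part of the plan needed in step 2 is computed. With exact data, Lemma 6 shows that the state follows $z_0$ and vanishes in finite time, as in [1, Thm. 7].

## IV. A certificate of exponential convergence

### A. Assumptions and notation

In this section $m=1$ and we use the error model of [1]. In addition to (5),

$$\vartheta=d=0,\qquad|\bar\Lambda-\Lambda|\le\epsilon|w|. \tag{11}$$

(The Lipschitz bounds on $\bar U$ and $\bar g^v$ are also used in [1, App. B].) The measurement $W_k$ is Lipschitz, satisfies (2) and $W_k^v(1)=U(t_k)$, and

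$$\|W_k-w(t_k)\|\le\epsilon\|w(t_k)\|,\qquad S(W_k)\le2\bar S(w(t_k)). \tag{12}$$

### B. Main robustness result

**Theorem 7.** There are $\gamma>0$ and $C$, depending only on $n,\tau,l_F,l_g,l,R,T$, with the following property. Let Assumption 1 hold, let $0<\delta\le\sigma$ and $N=\lceil T_0/\theta\rceil$, and suppose that

$$\eta\le\gamma,\qquad L(\sigma+N\epsilon)\le\gamma .$$

If $\|w_0\|\le R$ and $\bar S(w_0)\le\sigma$, then (4) in closed loop with Algorithm 1 has a global solution with $\|w(t)\|\le c$ and $G(w)\le CL(\sigma+N\epsilon)$. Moreover, $CN\epsilon\le\frac12$ and

$$\|w(t)\|\le C\,(CN\epsilon)^{\lfloor t/(N\theta)\rfloor}\,\|w_0\|\qquad\text{for all }t\ge0. \tag{13}$$

Thus one positive error margin guarantees convergence to the origin itself. For fixed $\theta$ and $\delta$, the decay rate grows like $\log(1/\epsilon)$. At $\epsilon=0$, with $0^0=1$, estimate (13) becomes finite-time convergence. The proof follows two preparatory subsections.

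### C. Robust boundedness of $w_t$

**Lemma 8.** Let $w$ solve (4) on $I=[s,s']$, where $s'-s\ge2\tau+1$, with $|w|\le c$ and $G(w;I)\le1$. Under Assumption 1, put

$$\Omega=\sup_{t,t'\in I}\|w(t)-w(t')\|,\qquad Q=L(\Omega+d)+\eta\,G(w;I).$$

(a) We have

$$G(w;[s+2\tau,s'])\le C\big(\operatorname{Lip}(v(1,\cdot);I)+Q\big).$$

(b) If $m=1$ and $\Gamma$ is the $v$-characteristic through $(1,s)$, then

$$\operatorname{Lip}(v(1,\cdot);[s,s'-\tau])\le C\big(\operatorname{Lip}(v(0,\cdot);[\Gamma(0),s'])+Q\big).$$

*Proof.* Write $a=\bar A(x,w(x,t))$. By (6), $w$ and $a$ are $C$-Lipschitz in $(x,t)$.

*Step 1: a small primitive.* Let $\varphi=\int_s^{s+1}w(t)\,dt$ and $\tilde w=w-\varphi$, so that $|\tilde w|\le\Omega$. Average (6) over $[s,s+1]$. Since $a=\bar A(x,\varphi)+O(\Omega)$, $|w_t|\le1$ and $|\int_s^{s+1}w_t\,dt|\le\Omega$, we obtain $\varphi'=\bar H(x,\varphi)+O(\Omega+d)$. Hence

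$$|\tilde w_x-a\tilde w_t|\le C(\Omega+d).$$

For $h>0$, let a superscript $h$ denote evaluation at time $t+h$, and set

$$P(x,t)=\frac1h\int_t^{t+h}\tilde w(x,t')\,dt',\qquad q=P_t=\frac{w^h-w}{h}.$$

Then $|P|\le\Omega$ and $|q|\le G(w;I)$. Because $a$ is Lipschitz,

$$|P_x-aq|\le C(\Omega+d+h).$$

*Step 2: integration by parts.* Let $i$ index a component of $v$ and $j$ a component of $u$. Along almost every arc of an $i$-characteristic,

$$\frac{d}{dx}P_j=(a_j-a_i)q_j+O(\Omega+d+h),\qquad|a_j-a_i|\ge2/l .$$

Along the arc, $B_{ij}(x,w)/(a_j-a_i)$ has values and Lipschitz constant bounded by $CL$. Multiplying by this function and integrating by parts gives

$$\Big|\int B_{ij}(x,w)\,q_j\,dx\Big|\le CL(\Omega+d+h). \tag{14}$$

*Step 3: the equation for $q$.* By (6), every component of $q$ satisfies

$$(\partial_x-a_i\partial_t)q_i=\frac{a_i^h-a_i}{h}\,\partial_tw_i^h+\frac{\bar H_i(x,w^h)-\bar H_i(x,w)}{h}+O(d). \tag{15}$$

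The right-hand side is bounded by $C(|q|+d)$. For a component of $v$, (7) shows more precisely that it equals

$$\sum_jB_{ij}(x,w)q_j+O\big(|v_t^h|+|q^v|+\eta G(w;I)+Lh+d\big).$$

Let $J(x)\subset I$ be intervals, and put $\mu(x)=\operatorname{Lip}(v(x,\cdot);J(x))$. Suppose that an arc over $[x_1,x_2]$ and its translate by $h$ stay in these intervals. By (14), the change of $q_i$ along the arc is at most

$$C\int_{x_1}^{x_2}\mu+CQ+CLh. \tag{16}$$

*Step 4: proof of (a).* Take $J(x)=[s+\tau(1-x),s']$. The $v$-characteristics, followed towards $x=1$, stay in these intervals. Letting $h\to0$ in (16) gives

$$\mu(x)\le\mu(1)+C\int_x^1\mu+CQ.$$

By Gronwall's inequality, $\mu\le M:=C(\mu(1)+Q)$.

Now let $\nu(x)=\operatorname{Lip}(u(x,\cdot);[s+\tau+\tau x,s'])$. The boundary condition gives $\nu(0)\le lM+d$. Integrating (15) along the $u$-characteristics gives $\nu(x)\le\nu(0)+C\int_0^x(\nu+M+d)$. Hence $\nu\le C(M+d)$, which proves (a).

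*Step 5: proof of (b).* Take $J(x)=[\Gamma(x),s'-\tau x]$ and follow the $v$-characteristics towards $x=0$. They cannot cross $\Gamma$, so they stay in these intervals. Now (16) gives $\mu(x)\le\mu(0)+C\int_0^x\mu+CQ$, and (b) follows. ∎

### D. Error bounds

Let $\mathcal X(\beta,b)$ be the set of Lipschitz profiles $\varphi$ that satisfy (2), $\varphi^v(1)=b$ and $S(\varphi)\le\beta$. It is compact in the supremum norm, because the coefficients are bounded and $S$ is lower semicontinuous. The next lemma does not require $m=1$ or (11).

**Lemma 9.** (a) Let $w$ solve (4) on $I=[s,s']$, where $s'-s\le T$. Let $z$ be a nominal solution with the same input $U$, and let $G(w;I),G(z;I)\le1$. Then

$$\sup_I\|w-z\|\le C\big(\|w(s)-z(s)\|+E\big),$$

where

$$E=\epsilon\Big(\sup_I\|w\|+G(w;I)+\operatorname{Lip}(U;[s-\vartheta,s'])\Big)+d .$$

Under (11), $E$ can be replaced by $\epsilon\sup_I\|w\|$.

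(b) Let $\varphi$ satisfy the boundary conditions in (4) at time $t$, with $\bar S(\varphi)\le2$. Put

$$E'=\epsilon\big(\|\varphi\|+\bar S(\varphi)+\operatorname{Lip}(U;[t-\vartheta,t])\big)+d.$$

Then there is $\varphi^\sharp\in\mathcal X(\bar S(\varphi)+CE',U(t))$ with $\|\varphi^\sharp-\varphi\|\le CE'$.

*Proof.* Since $\epsilon\le\frac12$, the last line of (4) gives $|U(t-\vartheta)|\le C(\|w(t)\|+d)$. Hence the nominal boundary conditions are violated by at most $CE$ in (a), and by at most $CE'$ in (b).

For (a), (5) and (6) give $|w_x-A(x,w)w_t-H(x,w)|\le CE$. So $e=w-z$ satisfies $|e_x-A(x,w)e_t|\le C|e|+CE$, and Lemma 3(a) applies. Under (11), all these residuals are at most $C\epsilon\|w(t)\|$.

For (b), set

$$\varphi^\sharp(x)=\varphi(x)+\big(g(\varphi^v(0))-\varphi^u(0),\ x\,(U(t)-\varphi^v(1))\big).$$

The added function and its derivative are at most $CE'$. The bound on $S(\varphi^\sharp)$ follows from (5) and $\|\varphi'\|\le C\min\{1,\|\varphi\|+\bar S(\varphi)\}$. ∎

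### E. Proof of Theorem 7

Put $\bar G=2C_1L(\sigma+N\epsilon)$, where $C_1\ge1$ is fixed at the end. For given $C_1$, the number $\bar G$ is small if $\gamma$ is, so no constant below depends on $C_1$.

We show by induction that $w$ exists on $[0,t_k]$ with $G(w;[0,t_k])\le\bar G$. For $k=0$ there is nothing to prove. Assume the claim for $k$.

*Step 1: existence up to $t_{k+1}$.* By (8), (12) and $\bar S(w_0)\le\sigma$, we have $S(W_j)\le2\bar G$ for $j\le k$. The plans $z_0,\dots,z_k$ therefore exist, with $G(z_j)\le C\bar G$. The input is continuous because $W_j^v(1)=U(t_j)$. By Lemma 4, $w$ extends to $t_{k+1}$ with $G(w;[0,t_{k+1}])\le C\bar G\le1$.

*Step 2: amplitude.* Let $M_j=\sup_{t\ge t_j}\|z_j(t)\|$. Then $\|w(t_j)\|\le2M_j$, and $|U|\le M_j$ on $[t_j,t_{j+1}]$. Lemma 3(a) with $e=w$ gives $\|w\|\le CM_j$ on that interval. Lemma 9(a) and (12) then give

$$\|w(t)-z_j(t)\|\le C\epsilon M_j,\qquad t\in[t_j,t_{j+1}],\ j\le k. \tag{17}$$

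Hence $\|W_{j+1}-z_j(t_{j+1})\|\le C\epsilon M_j$ for $j<k$. By Lemma 6(b) and (c),

$$\sup_{t\ge t_{j+1}}\|z_{j+1}(t)-z_j(t)\|\le C\epsilon M_j. \tag{18}$$

In particular $M_{j+1}\le(1+C\epsilon)M_j$. Since $N\epsilon\le1$, it follows for $i\le j\le\min\{i+N,k\}$ that

$$M_j\le CM_i,\qquad\sup_{t\ge t_j}\|z_j(t)-z_i(t)\|\le CN\epsilon M_i .$$

If $M_i\le c$, then $z_i$ vanishes from time $t_{i+N}$ on, by Lemma 6(a). For $i+N\le k$ this yields $M_{i+N}\le CN\epsilon M_i\le M_i/2$. Lemma 6(a) also gives

$$M_0\le\kappa(1+\epsilon)R+C\sigma\le c-\tfrac12.$$

Taking $i=0,N,2N,\dots$, we obtain

$$M_j\le C(CN\epsilon)^{\lfloor j/N\rfloor}M_0\quad(j\le k),\qquad\sum_{j\le k}M_j\le CN. \tag{19}$$

*Step 3: time derivative.* By (17)–(19), each plan $z_j$ with $j\le k$ stays within $CN\epsilon$ of $z_0$, and so does $w$ up to time $t_{k+1}$. All of them therefore stay in the cube, so the projection affects neither the plant nor the plans. Since $G(z_0)\le C\sigma$, their oscillation on any interval of length at most $2T$ is at most $C(\sigma+N\epsilon)$.

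Apply Lemma 8(b) to $z_j$ on $[t_j,t_j+T+\tau]$. The ramp (10) has slope at most $\delta\le\sigma$, so

$$\operatorname{Lip}(U;[0,t_{k+1}])\le C\big(L(\sigma+N\epsilon)+\eta\bar G\big).$$

Up to time $t_{k+1}$ we also have $\operatorname{Lip}(v(1,\cdot))\le l\operatorname{Lip}(U)+C\epsilon\bar G$. Now apply Lemma 4 to $w$ on $[0,\min\{T,t_{k+1}\}]$, and Lemma 8(a) on every subinterval of $[0,t_{k+1}]$ of length $T$. Together they give

$$G(w;[0,t_{k+1}])\le C\big(L(\sigma+N\epsilon)+(\eta+\epsilon)\bar G\big).$$

Let $C_1$ be this last constant, and take $\gamma$ so small that $C_1(\eta+\epsilon)\le\frac12$. The right-hand side is then at most $\bar G$, which completes the induction.

Finally, Lemma 6(c) with $\tilde\varphi=0$ gives $M_0\le C\|w_0\|$. Estimate (13) follows from (17) and (19). ∎

## V. Several inputs, delay and noise

### A. Control law

We now allow any $m$ and the full error model (4)–(5). The speeds may coincide or cross. The sampling instants satisfy

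$$t_0=0,\qquad2\tau+2\le t_{j+1}-t_j\le T.$$

Any unbounded sampling sequence with gaps at most $T-2\tau-2$ can be thinned to this form. The margins below therefore do not deteriorate under faster sampling.

Let $\sigma\ge\bar S(w_0)$ be known. Put $G_0=\sigma$ and

$$G_j=G(w;[t_{j-1},t_j])+\operatorname{Lip}(U;[t_{j-1},t_j]),\qquad j\ge1.$$

The measurements are arbitrary bounded functions with

$$\|W_j-w(t_j)\|\le\epsilon\big(\|w(t_j)\|+G_j\big)+d. \tag{20}$$

No regularity or compatibility is required. By (8), this includes interpolation from point sensors with spacing $\epsilon/C$. Let $\Pi(W,\beta,b)$ be any point of $\mathcal X(\beta,b)$ nearest to $W$, and let $K\ge1$ be a gain.

> **Algorithm 2.** Compute the reference $z=\mathcal P(\Pi(W_0,2\sigma,U(0)),0)$. For each even $j$, put $\iota_j=1$ if $t_j<T_0+1$ and $\iota_j=0$ otherwise, and proceed as follows.
> 1. Apply $U=z^v(1,\cdot)$ on $[t_j,t_{j+1}]$.
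> 2. Set $\beta=K(\|W_j-z(t_j)\|+\sigma\iota_j)$ and $\varphi=\Pi(W_{j+1},\beta,U(t_{j+1}))$.
> 3. Compute the nominal solution $p$ on $[t_{j+1},t_{j+1}+\tau+1]$ with $p(t_{j+1})=\varphi$ and input $z^v(1,\cdot)$.
> 4. Set $y=\chi\,p^v(0,\cdot)+(1-\chi)\,z^v(0,\cdot)$. Here $\chi=1$ up to $t_{j+1}+\tau$, decreases linearly to $0$ in unit time, and then stays $0$.
> 5. Compute $\tilde z$ from $p$ and $y$ by Lemma 5, and apply $U=\tilde z^v(1,\cdot)$ on $[t_{j+1},t_{j+2}]$.

Step 1 gives Lemma 8 time to act. After it, either the state is close to $\mathcal X(\beta,U(t_{j+1}))$, or its deviation from the reference is already small.

### B. Robust convergence

**Theorem 10.** There are $\gamma>0$, $C_K$ and $C$, depending only on $n,m,\tau,l_F,l_g,l,R,T$, with the following property. Let Assumption 1 hold, let $K=C_KL$, and suppose that

$$\eta\le\gamma,\qquad0<\delta\le\sigma\le\gamma/L,\qquad\epsilon+d\le\gamma\sigma .$$

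If $\|w_0\|\le R$ and $\bar S(w_0)\le\sigma$, then (4) in closed loop with Algorithm 2 has a global solution with

$$\|w(t)\|\le\kappa\|w_0\|+CL\sigma\le c,\qquad G(w)\le CL\sigma.$$

With $\omega=\eta+L\epsilon$ and $T_1=T_0+2T+1$, we have $C\omega\le\frac12$ and

$$\|w(t)\|+\|w_x(t)\|\le C\,(C\omega)^{\lfloor(t-T_1)/(4T)\rfloor}+CLd,\qquad t\ge T_1. \tag{21}$$

If $\epsilon=d=0$, then $w=\mathcal P(w_0,0)$, which vanishes for $t\ge T_0$.

*Proof. Step 1: the reference.* By Lemma 9(b), $\mathcal X(2\sigma,U(0))$ contains a point within $C(\epsilon+d)$ of $w_0$. Hence $\|z(0)-w_0\|\le C(\epsilon+d)\le\sigma$. Lemma 6(a) gives

$$G(z)\le C\sigma,\qquad\sup_t\|z(t)\|\le\kappa\|w_0\|+C\sigma\le c-\tfrac12,\qquad z(t)=0\quad(t\ge T_0).$$

Fix an even $j$. Suppose that $w$ exists up to $t_j$ and, if $j>0$, that $U=z^v(1,\cdot)$ on $[t_j-1,t_j]$. Write $\iota=\iota_j$ and

$$D=\|w(t_j)-z(t_j)\|,\quad X=G_j+KD,\quad\rho=\epsilon(X+\iota)+d,\quad Z=D+\sigma\iota+\rho .$$

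Suppose also that $X$ is small. For given $C_K$, we can choose $\gamma$ so that $K\sigma$, $K\rho$ and $K\epsilon$ are small. Then $KZ$ is small, and the constants in Steps 2–4 do not depend on $C_K$.

*Step 2: the interval $[t_j,t_{j+1}]$.* We have $\operatorname{Lip}(U;[t_j-1,t_{j+1}])\le C\sigma\iota$. Lemma 4 extends $w$ to $t_{j+1}$, with

$$G_{j+1}\le C(G_j+\sigma\iota+d).$$

On this interval $\|w\|\le D+c\iota+TG_{j+1}$. Thus $E$ and $E'$ in Lemma 9, and the errors in $W_j$ and $W_{j+1}$, are all at most $C\rho$. Lemma 9(a) gives $\|w-z\|\le CZ$.

Consequently $w$ stays in the cube, has oscillation at most $CZ$, and satisfies $\operatorname{Lip}(v(1,\cdot))\le CZ$. By Lemma 8(a), (8) and Lemma 9(b), there is a profile $w^\sharp$ that satisfies the nominal boundary conditions at $t_{j+1}$, such that

$$\|w^\sharp-w(t_{j+1})\|\le C\rho,\qquad\max\{\bar S(w(t_{j+1})),S(w^\sharp)\}\le C_2(LZ+\eta G_j). \tag{22}$$

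Choose $C_K\ge\max\{1,2C_2\}$ so large that also $G(z)\le C_K\sigma$.

*Step 3: the state estimate.* The bound on the error in $W_j$ gives

$$K(Z-C\rho)\le\beta\le CKZ .$$

Since $\beta\ge K\sigma\iota$, the set $\mathcal X(\beta,U(t_{j+1}))$ contains $z(t_{j+1})$. So $\varphi$ exists, and it lies within $CZ$ of both $z(t_{j+1})$ and $w(t_{j+1})$.

If $S(w^\sharp)\le\beta$, the set also contains $w^\sharp$, and then $\|\varphi-w(t_{j+1})\|\le C\rho$. Otherwise (22) gives

$$K(Z-C\rho)\le\tfrac12KZ+C_2\eta G_j,$$

so that $Z\le C(\rho+\eta G_j/K)$. In both cases,

$$\|\varphi-w(t_{j+1})\|\le C(\rho+\eta G_j/K). \tag{23}$$

*Step 4: the interval $[t_{j+1},t_{j+2}]$.* Lemmas 4 and 9(a), applied to the nominal system, give $G(p)\le CKZ$ and $\|p-z\|\le CZ$. Hence $\operatorname{Lip}(y)\le CKZ$, and $\tilde z$ exists with $G(\tilde z)\le CKZ$. By Lemma 3(b), $\tilde z=z$ from time $t_{j+1}+2\tau+1\le t_{j+2}-1$ on. So $U$ is continuous and equals $z^v(1,\cdot)$ on $[t_{j+2}-1,t_{j+2}]$.

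By (22) and Lemma 4, $w$ extends to $t_{j+2}$ with

$$G_{j+2}\le C(KZ+\eta G_j). \tag{24}$$

On this interval $E\le C\epsilon(X+\iota+K\rho)+d\le C\rho$. Comparing $w$ with $\tilde z$ by Lemma 9(a) and (23), we obtain

$$K\|w(t_{j+2})-z(t_{j+2})\|\le C(K\rho+\eta G_j). \tag{25}$$

*Step 5: iteration.* Let $D_k,X_k$ be the values of $D,X$ for $j=2k$, and put $b_k=L(\sigma\iota_{2k}+d)$. Since $\epsilon\le\sigma$, we have $K\rho\le C(L\epsilon X_k+b_k)$. Thus (24) and (25) give

$$KD_{k+1}\le C(\omega X_k+b_k),\qquad X_{k+1}\le C(KD_k+\omega X_k+b_k).$$

The sequence $b_k$ is nonincreasing, so

$$X_{k+1}\le C(X_k+b_k),\qquad X_{k+2}\le C_3(\omega X_k+b_k). \tag{26}$$

Take $\gamma$ so small that $C_3\omega\le\frac12$. Since $X_0\le CL\sigma$ and $b_k\le2L\sigma$, induction gives $X_k\le CL\sigma\le C\gamma$ for all $k$. This justifies the smallness assumed in Step 1.

On $[t_{2k},t_{2k+2}]$, both $G(w)$ and $\|w-z\|$ are at most $C(X_k+b_k)$. This proves the uniform bounds.

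Let $k_0$ be the first index with $\iota_{2k_0}=0$, so that $t_{2k_0}\le T_1$. For $k\ge k_0$, (26) gives

$$X_k\le C(C_3\omega)^{\lfloor(k-k_0)/2\rfloor}+CLd.$$

Each cycle lasts at most $2T$, so (21) follows with (8).

If $\epsilon=d=0$, then $z(0)=w_0$. Inductively $\varphi=z(t_{j+1})$ and $\tilde z=z$, so $w=z$. ∎

### C. Output feedback

Suppose that the only measurement is a signal $Y$ with

$$|Y(t)-u(1,t)|\le\epsilon\|w(t)\|+d.$$

Among nominal solutions $\hat z$ on $I_j=[t_j-2\tau,t_j]$ with $G(\hat z)\le1$, choose one that minimizes

$$\sup_{t\in I_j}|\hat z(1,t)-(Y(t),U(t))|,$$

and set $W_j=\hat z(t_j)$. A minimizer exists by the Arzelà–Ascoli theorem, since uniform limits of equi-Lipschitz solutions are solutions.

**Theorem 11.** Let the plant start at time $-T$ from a compatible state of norm at most $R/2$ with $\bar S\le\gamma\sigma$, and keep $U$ constant until time $0$. With these $W_j$, a smaller $\gamma$ and a larger $C$, Theorem 10 holds for $w_0=w(0)$.

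*Proof.* Lemma 4 gives $G(w;[-T,0])+d\le\sigma$. Hence $\bar S(w_0)\le\sigma$ and $\|w_0\|\le R$.

The proof of Theorem 10 shows, before $W_j$ is used, that $G_j$ is small and $\|w(t_j)\|\le c$. Let $\rho_j$ be the right-hand side of (20). Let $z^\sharp$ be the nominal solution on $I_j$ with input $U$ that starts from the correction of $w(t_j-2\tau)$ in Lemma 9(b). By Lemmas 4 and 9, $G(z^\sharp)\le1$ and $\|z^\sharp-w\|\le C\rho_j$ on $I_j$.

Minimality now gives $|\hat z(1,\cdot)-z^\sharp(1,\cdot)|\le C\rho_j$ on $I_j$. Lemma 3(b), applied from $x=1$, bounds $\|\hat z-z^\sharp\|$ by $C\rho_j$ at time $t_j-\tau$. Lemma 3(a) carries this bound to time $t_j$. Thus (20) holds with $C\epsilon$ and $Cd$ in place of $\epsilon$ and $d$, and Theorem 10 applies. ∎

## VI. Examples

### A. A strongly coupled system

The numerical example of [1] has

$$\lambda^u=1,\qquad\lambda^v=\max\{1-|v|/2,\,1/5\},\qquad F^u=-F^v=\tfrac23(u-v).$$

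Here $\partial_uH^v=2/(3\lambda^v)\ge2/3$. The hypotheses of [1, Thm. 9] bound this coefficient by $\max_{r>0}r\exp(-4r)=1/(4\mathrm e)$, so they fail at every error level.

The coefficient is Lipschitz, however, so Assumption 1 holds with $\eta=0$, also after multiplicative perturbations. Theorems 7 and 10 therefore apply for small $\sigma$ and $\epsilon$, and the latter includes multiplicative errors in the speeds. We do not claim that the particular parameter values simulated in [1] meet our thresholds.

### B. Optimality of the decay rate

Consider the exactly known plant

$$u_t=-u_x,\qquad v_t=v_x+u,\qquad u(0,t)=v(0,t),\qquad v(1,t)=U(t),$$

with $U(0)=0$. For $U=0$ it has the steady state $\psi=(1,1-x)$, and $\|\psi\|=1$.

**Theorem 12.** Let $0<\epsilon\le\frac12$ and $t_k=k\theta$. Consider any rule that computes a Lipschitz continuation of $U$ to $[t_k,t_{k+1}]$ from $W_0,\dots,W_k$. There are $\alpha\in[0,R]$ and measurements as in Section IV-A such that the solution with $w_0=\alpha\psi$ satisfies

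$$\|w(t_k)\|\ge\frac R4\Big(\frac\epsilon4\Big)^k\qquad\text{for all }k.$$

*Proof.* We construct nested closed intervals $J_k$ of length $\ell_k=R(\epsilon/4)^k$, starting from $J_0=[0,R]$.

Given $W_0,\dots,W_{k-1}$, the input up to $t_k$ is fixed. By linearity, the state reached from $\alpha\psi$ is $\varphi_k+\alpha\psi$, with $\varphi_k$ independent of $\alpha$. At one endpoint $\alpha_k$ of $J_k$, its norm is at least $\ell_k/2$. Put $W_k=\varphi_k+\alpha_k\psi$, and let $J_{k+1}\subset J_k$ be the interval of length $\ell_{k+1}$ that contains $\alpha_k$.

For $\alpha\in J_{k+1}$,

$$\|w(t_k)\|\ge\ell_k/4,\qquad\|W_k-w(t_k)\|\le\epsilon\ell_k/4\le\epsilon\|w(t_k)\|.$$

The measurement error is a multiple of $\psi$, so $W_k$ is compatible and $S(W_k)=S(w(t_k))$. Take $\alpha\in\bigcap_kJ_k$. ∎

For a fixed sampling period, the order $\log(1/\epsilon)$ is therefore optimal in (13), and in (21) when $\eta=0$.

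## VII. Conclusion

The predictive controller of [1] converges exponentially to the origin under small errors, at a rate of optimal order and for $C^1$ coupling of any size. A modified controller extends robust convergence to several inputs, uncertain speeds, input delay and boundary sensing. Disturbances and noise then leave a residual proportional to their size.

Some restrictions remain. As in [1], the initial time derivative must be small, and any reflection at the actuated boundary must be cancelled up to a small error. That cancellation can itself be sensitive to delays [9]. Our thresholds come from Gronwall estimates and are conservative. For coupling that is only Lipschitz we still need $\eta\le\gamma$, and we have not compared this threshold numerically with that of [1].

## Appendix: Technical proofs

We use the classical local existence theorem in the following form. Consider a diagonal system on an interval or half-line, with bounded Lipschitz coefficients and speeds bounded away from zero. Let the incoming boundary values be Lipschitz functions of the evolution variable and the outgoing values. Then bounded, Lipschitz, compatible data yield a Lipschitz solution on an interval whose length depends only on these bounds and Lipschitz constants.

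This is obtained by freezing the state in the coefficients and integrating along characteristics. On a short interval, the resulting map preserves a Lipschitz ball and contracts the supremum norm. See [19, Ch. 3], [20] and the proof of [1, Thm. 3].

### A. Proof of Lemma 4

Let $w$ be a local solution and put $\mu(t)=G(w;[s,t])$. By (6) and the definition of $\bar S$, the function $e=w-\varphi$ satisfies

$$|e_x-\bar A(x,w)e_t|\le C|e|+C\beta.$$

On $[s,s+h]$ it meets the boundary hypotheses of Lemma 3(a) with $b=C\beta h$. Hence $\|w(s+h)-\varphi\|\le C\beta h$.

Next, $e=w^h-w$ satisfies

$$|e_x-\bar A(x,w^h)e_t|\le C(1+\mu(t))|e|+Cdh,$$

again with $b=C\beta h$. Lemma 3(a) gives

$$\mu(t)\le C\beta\exp\Big(C\int_s^t\mu\Big).$$

The integral is continuous in $t$. While it is at most $1$, it is at most $CT\beta$, so for small $\beta$ it never reaches $1$. Thus $\mu\le C\beta$. By (6), $w_x$ is also bounded, and the solution continues to $s'$. Uniqueness follows from Lemma 3(a). ∎

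### B. Proof of Lemma 5

Solve $z_x=A(x,z)z_t+H(x,z)$ on $t\ge s$, with $x$ as the evolution variable and with data

$$z(0,\cdot)=(g(y),y),\qquad z^u(\cdot,s)=p^u(\cdot,s).$$

Let $z$ be a solution for $x\le x_0<1$. On $\mathcal D$, the difference $e=z-p$ satisfies $|e_x-A(x,p)e_t|\le\alpha|e|$ for some finite $\alpha$. By (9), characteristics of $p$ followed towards $x=0$ stay in $\mathcal D$ until they reach a point where the corresponding component of $e$ is prescribed to be zero. Gronwall's inequality gives $z=p$ on $\mathcal D\cap\{x\le x_0\}$.

Consequently $|z^u(x,s+h)-z^u(x,s)|\le G(p)h$ for $x\le x_0$ and $h\le\Gamma(x_0)-s$. Put $\mu(x)=\operatorname{Lip}(z(x,\cdot))$. Lemma 3(b), applied to $z^h-z$, gives

$$\mu(x)\le C\big(G(p)+\operatorname{Lip}(y)\big)\exp\Big(C\int_0^x\mu\Big).$$

As in Appendix A, the integral stays below $1$. This bounds $G(z)$ uniformly in $x_0$, so $z$ extends to $x=1$. Since $\mathcal D$ contains the line $t=s$, we have $z(s)=p(s)$. Uniqueness follows from Lemma 3(b).

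Finally, $|z_x|\le\tau G(z)+\tau l_F|z|$ and $|z(0,t)|\le\max\{1,l_g\}|y(t)|$. Integration in $x$ gives the amplitude bound. ∎

### C. Proof of Lemma 6

(a) Lemma 4 gives $G(p)\le CS(\varphi)$. Hence $\operatorname{Lip}(y)\le CS(\varphi)+\delta$ and $|y|\le\|\varphi\|+CS(\varphi)$, and Lemma 5 gives both bounds. If $\sup_t\|z(t)\|\le c$, then $|y^*|\le c$, so $y$ vanishes after $s+\tau+c/\delta$. By Lemma 3(b), $z$ vanishes at most $\tau$ later.

(b) Let $\tilde p$ be the prediction from $z(t)$, with curve $\tilde\Gamma$ and set $\tilde{\mathcal D}$. Since $m=1$, the curve $\tilde\Gamma$ is a characteristic of $\tilde p$. Backward characteristics therefore stay in $\tilde{\mathcal D}$ and end on the initial line or, for $u$, at $x=0$. The proof of Lemma 3(a) gives $z=\tilde p$ on $\tilde{\mathcal D}$.

So $\tilde\Gamma$ is also a characteristic of $z$, and $\tilde\Gamma(0)\ge\Gamma(0)$. The new ramp thus starts on the old one and continues it. Uniqueness in Lemma 5 proves the claim.

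(c) Put $\Delta=\|\varphi-\tilde\varphi\|$. By Lemma 3(a), the two predictions differ by at most $C\Delta$. By (9) and Gronwall's inequality, so do the two curves $\Gamma$. For $m=1$, the target can be written as

$$y(t)=\operatorname{sign}(b)\big(|b|-\delta(t-\Gamma(0))_+\big)_+,\qquad b=p^v(0,\min\{t,\Gamma(0)\}).$$

The two targets therefore differ by at most $C\Delta$, uniformly in $t$. Lemma 3(b) completes the proof. ∎
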